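\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dbar}{\overline{\partial}}

\title{Attenuated tensor tomography with square-integrable attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a simple surface, the attenuated tensor tomography problem has a positive answer for all complex-valued attenuations $a\in L^p$ if and only if $p\ge2$. For $a\in L^2$, we describe the kernel of the attenuated X-ray transform over tensors of any order and reconstruct a gauge representative from the data. The case $a\in L^\infty$ was conjectured by Bal and Monard. For $p<2$ we give counterexamples on every simple surface. On the Euclidean disc, injectivity already fails over functions for an attenuation in weak $L^2$, and it fails at order one for a purely absorbing attenuation which lies in every $L^p$, $p<2$.
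\end{abstract}

\section{Introduction}

We study how rough the attenuation may be in the tensor tomography problem solved by Monard in \cite{M}. Let $M$ be a simple Riemannian surface, that is, compact, non-trapping, without conjugate points and with strictly convex boundary. The Euclidean unit disc is the main example. Let $SM$ be the unit circle bundle, $\varphi_t(x,v)=(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))$ the geodesic flow, $X$ its generator, $\tau$ the exit time and $\partial_+SM$ the ingoing boundary. For $a\in L^1(M,\Cm)$ and $f\in L^1(SM)$, the {\em attenuated X-ray transform}
\begin{align}\label{eq:Ia}
I_af(x,v)=\int_0^{\tau(x,v)}f(\varphi_t(x,v))\exp\Big(\int_0^ta(\gamma_{x,v}(s))\,ds\Big)\,dt
\end{align}
is defined for almost every $(x,v)\in\partial_+SM$. Sums of symmetric tensors of order at most $m$ correspond to integrands $f$ which are trigonometric polynomials of degree $m$ in $v$. The transform annihilates $(X+a)h$ whenever $h$ has degree $m-1$ and vanishes at the boundary. The problem is to decide whether this is the whole kernel, and then to recover $f$ modulo the kernel.

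In the Euclidean plane, the cases $m=0,1$ were solved in \cite{ABK,N,BS,KB}; Novikov's formula \cite{N,BS} allows H\"older continuous attenuations. For arbitrary $m$, Monard \cite{M} introduced a gauge representative on the disc and reconstructed it. His main theorems are stated for $a\in C^0$, and the last step of the reconstruction \cite[\S5.5]{M} is carried out for smooth $a$. On simple surfaces and for smooth $a$, the cases $m=0,1$ are due to Salo and Uhlmann \cite{SU}, with inversion formulas in \cite{AMU}. Smooth tensors of any order are covered by \cite{A}, and Krishnan, Mishra and Monard \cite{KMM} extended the decomposition and the reconstruction of \cite{M} to this setting. Bal and Monard \cite[\S4.2]{BM} then conjectured that the conclusions of \cite{KMM} hold for $a\in L^\infty(M)$.

We prove this conjecture, extend it to $a\in L^2(M)$, and show that the exponent $2$ cannot be lowered.

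The approach of \cite{SU,M,KMM} uses a {\em holomorphic integrating factor} $e^{-w}$, where $w$ is fiberwise holomorphic and $Xw=-a$. If $a$ is real and bounded, this factor is bounded. If $a$ is complex, then $\operatorname{Re}w$ contains a Hilbert transform of the X-ray transform of $\operatorname{Im}a$, and boundedness of $a$ does not directly give integrability of $e^{-w}$. Three points distinguish our argument from the earlier ones.
\begin{itemize}
\item For $a\in L^2$, the Lebedev--Milin inequality makes $e^{|w|}$ integrable over almost every fan of geodesics issued from an exterior point. The {\em logarithm} of this integral is integrable with respect to the vertex of the fan.
\item Logarithmic integrability is the condition for building an outer function. We construct bounded, fiberwise outer first integrals $\chi$ which are small on the bad fans, and work with $\chi e^{-w}$.
\item We never divide by $\chi$. It is removed by a limit $\chi\to1$, taken on each fiber separately.
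\end{itemize}

\section{Main results}

\paragraph{Spaces and notation.} Global isothermal coordinates identify $SM$ with $M\times\Sm^1$, with angle $\theta$. We write $u=\sum_{k\in\Zm}u_k$, where the {\em mode} $u_k$ is a function of $x$ times $e^{ik\theta}$. The notation $u=\OO_{\ge k}$ means that $u_j=0$ for $j<k$. We set $\Pi u=\sum_{k\le0}u_k$, and $\Omega_k$ denotes the smooth functions of mode $k$. One has $X=\eta_++\eta_-$ with $\eta_\pm:\Omega_k\to\Omega_{k\pm1}$, and $X_\perp=\frac1i(\eta_+-\eta_-)$. Integrals over $SM$ are taken with the Liouville measure, and $d\mu$ is the measure on $\partial_+SM$ in Santal\'o's formula \eqref{eq:santalo}.

For $1<q<\infty$, let $L^q_{(m)}(SM)$ be the space of $f\in L^q(SM)$ with $f_k=0$ for $|k|>m$. Let $P^q_{(m)}$ be the subspace of those whose coefficients lie in $W^{1,q}_0(M)$, with $P^q_{(-1)}=\{0\}$. For $k\ge1$, let $S^q_{\pm k}$ be the space of $\sigma\in L^q(SM)$ of mode $\pm k$ with $\eta_\mp\sigma=0$. These correspond to trace-free, divergence-free tensors.

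\paragraph{Gauge representatives.} Following \cite{M}, we consider integrands of the form
\begin{align}\label{eq:g}
g=g_0+X_\perp g_s+\sum_{1\le|k|\le m}\sigma_k,\qquad g_0\in L^q(M),\quad g_s\in W^{1,q}_0(M),\quad\sigma_k\in S^q_k,
\end{align}
with $g_s=0$ if $m=0$. Call $(p,q)$ {\em admissible} if
\[
2\le p\le\infty,\qquad1<q<\infty,\qquad q\le p,\qquad(p,q)\ne(2,2).
\]
By Sobolev embedding, multiplication by $a\in L^p(M)$ then maps $W^{1,q}(M)$ into $L^q(M)$. If $a\in L^2$ and $f\in L^r$ for some $r>1$, any $q\in(1,\min(r,2))$ may be used.

\begin{theorem}\label{thm:rep}
Let $(p,q)$ be admissible, $a\in L^p(M,\Cm)$ and $m\ge0$. Every $f\in L^q_{(m)}(SM)$ can be written uniquely as $f=(X+a)h+g$ with $h\in P^q_{(m-1)}$ and $g$ as in \eqref{eq:g}. One has $I_af=I_ag$ and
\[
\|g\|_{L^q}\le C(1+\|a\|_{L^p})^m\|f\|_{L^q},\qquad C=C(M,m,p,q).
\]
\end{theorem}

This is a routine adaptation of \cite{M,KMM}. The substance of the article lies in the next three theorems.

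\paragraph{Uniqueness and reconstruction.} We need two families of operators which depend on the metric only. The first consists of right inverses $R_k$ of $X$ on smooth functions, see (F1) in \S\ref{sec:facts}. The second consists of operators $T_k$ from $\Omega_k$ to smooth first integrals, see \eqref{eq:T}. From $a$ and $q$ we also build a function $w_a$, see \eqref{eq:w}, and damped integrating factors $F_a^{(n)}$, $n\ge0$, see \eqref{eq:F}.

\begin{theorem}\label{thm:rec}
Let $a\in L^2(M,\Cm)$, $1<q<\infty$ and $m\ge0$. Any $g$ of the form \eqref{eq:g} is determined by $I_ag$ through the following procedure, in which $\I_k:=I_a(g-\sum_{|j|>k}\sigma_j)$.

For $k=m,\dots,1$, the terms $\sigma_{\pm k}$ are given by
\begin{align}\label{eq:res}
\int_{SM}\sigma_{-k}\,\xi=\int_{\partial_+SM}\I_k\,F_a^{(0)}\,T_k\xi\,d\mu,\qquad
\int_{SM}\overline{\sigma_k}\,\xi=\int_{\partial_+SM}\overline{\I_k}\,F_{\bar a}^{(0)}\,T_k\xi\,d\mu,\qquad\xi\in\Omega_k.
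\end{align}
Next, the relations
\begin{align}\label{eq:D}
\int_{SM}D^{(n)}_{-k}\,\xi=-\int_{\partial_+SM}\I_0\,F_a^{(n)}\,R_k\xi\,d\mu,\qquad\xi\in\Omega_k,\quad k\ge0,
\end{align}
define integrable functions $D^{(n)}_{-k}$ of mode $-k$. Set
\begin{align}\label{eq:U}
D^{(n)}=\sum_{k\ge0}D^{(n)}_{-k},\qquad U^-=\lim_{n\to\infty}\Pi\big(e^{w_a}D^{(n)}\big).
\end{align}
The series and the limit converge in $L^s(\Sm^1)$, $1<s<q$, on almost every fiber. Let $U^+$ be the complex conjugate of the function obtained in the same way from $(\bar a,\overline{\I_0})$. Then
\begin{align}\label{eq:bulk}
g_s=\frac{U_0^--U_0^+}{2i},\qquad g_0=-(X+a)\Big(U^-+U^+-\frac{U_0^-+U_0^+}{2}\Big)-X_\perp g_s,
\end{align}
where $X$ is the derivative along almost every geodesic.
\end{theorem}

In particular, $I_a$ is injective on $L^q(M)$ for every $a\in L^2(M,\Cm)$ and $q>1$. As in \cite{KMM}, the procedure is constructive once the operators attached to the smooth, unattenuated geometry are given. The two theorems identify the kernel.

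\begin{theorem}\label{thm:inj}
Let $(p,q)$ be admissible, $a\in L^p(M,\Cm)$ and $f\in L^q_{(m)}(SM)$. Then $I_af=0$ if and only if $f=(X+a)h$ for some $h\in P^q_{(m-1)}$.
\end{theorem}

The case $(p,q)=(\infty,2)$ of Theorems \ref{thm:rep}--\ref{thm:inj} gives the conjecture of \cite{BM}.

\paragraph{Optimality.} For $a\in L^1(M)$, call $f$ {\em non-potential} if it is not of the form $(X+a)h$ with $h\in P^q_{(k)}$, for any $k$ and $q>1$.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] On the Euclidean unit disc, let
\[
a(x)=\frac{3i}{\sqrt{1-|x|^2}},\qquad f\equiv1.
\]
Then $a$ is in weak $L^2$, hence in $L^p$ for all $p<2$. The function $f$ is non-potential and $I_af=0$.
\item[(ii)] On the Euclidean unit disc, there exist a real attenuation $a\le0$, in $L^p$ for all $p<2$, and $g_0,g_s\in C_c^\infty(M^{\rm int})$, such that $g=g_0+X_\perp g_s$ is non-potential and $I_ag=0$.
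\item[(iii)] On every simple surface, there exist an attenuation $a$, in $L^p$ for all $p<2$, and a smooth non-potential $f$ of degree one, supported in the interior, such that $I_af=0$.
\end{itemize}
\end{theorem}

Thus $p=2$ is the exact threshold on every simple surface. On the disc it is the threshold for each fixed order $m\ge0$. With the convention \eqref{eq:Ia}, the sign $a\le0$ in (ii) is that of absorption. We do not know whether a counterexample with $m=0$ and {\em real} $a$ exists.

\medskip
{\bf Outline.} Section \ref{sec:prelim} lists the facts we use from the smooth theory. Theorems \ref{thm:rep} and \ref{thm:inj} are proved in Section \ref{sec:gauge}. Section \ref{sec:rec} builds the damped integrating factors (\S\ref{sec:w}--\S\ref{sec:F}), then recovers the residual terms (\S\ref{sec:res}) and the pair $(g_0,g_s)$ (\S\ref{sec:bulk}). Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}, with one construction deferred to the Appendix.

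\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of $SM$}

See \cite{PSU} for the material of this subsection. Write the metric as $c^{-2}|dz|^2$ and put $\lambda=e^{i\theta}$. Then
\begin{align}\label{eq:eta}
\eta_+=\lambda\big(c\,\partial+(\partial c)\,\lambda\partial_\lambda\big),\qquad
\eta_-=\lambda^{-1}\big(c\,\dbar-(\dbar c)\,\lambda\partial_\lambda\big).
\end{align}
Both vector fields are divergence-free, and $\overline{\eta_+}=\eta_-$. The fiberwise Hilbert transform is given by $Hu_k=-i\operatorname{sign}(k)u_k$. Santal\'o's formula reads
\begin{align}\label{eq:santalo}
\int_{SM}f=\int_{\partial_+SM}\int_0^\tau f(\varphi_t(x,v))\,dt\,d\mu.
\end{align}
In these coordinates $X=\partial_t$. So if $u$ and $Xu$ are in $L^1(SM)$, then $u$ has a representative which is absolutely continuous along almost every geodesic. We always use this representative, and it defines $u|_{\partial_+SM}$.

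Fix a simple surface $M_1$ containing $M$ in its interior, and take the isothermal coordinates on $M_1$. Attenuations and integrands are extended by zero. The geodesic through $(x,\theta)\in SM$ enters $M_1$ at a point $(y,\alpha)\in\partial SM_1=\partial M_1\times\Sm^1$, which depends smoothly on $(x,\theta)$. For a function $h$ on $\partial SM_1$ we set $h_\psi(x,\theta)=h(y,\alpha)$. By Santal\'o's formula on $M_1$,
\begin{align}\label{eq:psi}
\|h_\psi\|_{L^s(SM)}\le C\|h\|_{L^s(\partial SM_1)},\qquad1\le s<\infty.
\end{align}
Since $M_1$ is simple, for each $x\in M$ the map $\theta\mapsto y$ is a diffeomorphism from $\Sm^1$ onto $\partial M_1$. Its inverse $\theta(x,y)$ is smooth on $M\times\partial M_1$.

\subsection{Transport equations with smooth coefficients}\label{sec:facts}

Let $I$ be the unattenuated transform on $M_1$, extended by zero to $\partial SM_1$. Let $C^\infty_{\ge k}$ be the space of smooth functions on $SM$ which are $\OO_{\ge k}$. We use three known results.
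\begin{itemize}
\item[(F1)] {\em For each $k\in\Zm$ there is a continuous linear map $R_k:C^\infty_{\ge k}\to C^\infty_{\ge k+1}$ with $XR_k=Id$.}

Indeed, Bohr and Paternain \cite[\S3]{BP} show that for $A\in C^\infty_{\ge-1}$ the operator $X+A:C^\infty_{\ge0}\to C^\infty_{\ge-1}$ has a continuous linear right inverse. Take $A=\lambda^{-k-1}X(\lambda^{k+1})$, which has modes $\pm1$, and conjugate by $\lambda^{k+1}$.

\item[(F2)] {\em For $b\in C^\infty(M_1)$, let $u^b=\int_0^\tau b(\gamma(t))\,dt$ on $SM_1$, and let $\Gamma b=(Id+iH)u^b_{\rm odd}$. Then $\Gamma b$ is smooth, $\Gamma b=\OO_{\ge1}$, and $X\Gamma b=-b-iKb$, where $K:L^2(M_1)\to C^\infty(M_1)$ is continuous.}

Here ``odd'' refers to $v\mapsto-v$, and $K$ is the smoothing operator of Pestov and Uhlmann \cite{PU}. See \cite[Proposition 3.1 and Lemma 4.2]{SU}.

\item[(F3)] {\em The map $I:L^2(M)\to H^{1/2}(\partial SM_1)$ is bounded.} See \cite[Proposition 2.3]{AS}.
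\end{itemize}

\section{Gauges and uniqueness. Proofs of Theorems \ref{thm:rep} and \ref{thm:inj}}\label{sec:gauge}

\begin{lemma}\label{lem:dec}
Let $k\ge1$ and $1<q<\infty$. Every $f_{\pm k}\in L^q(SM)$ of mode $\pm k$ is uniquely of the form $\eta_\pm h^\pm+\sigma_{\pm k}$, where $\sigma_{\pm k}\in S^q_{\pm k}$ and $h^\pm$ has mode $\pm(k-1)$ and coefficient in $W^{1,q}_0(M)$. The maps $f_{\pm k}\mapsto(h^\pm,\sigma_{\pm k})$ are bounded and preserve smoothness.
\end{lemma}

\begin{proof}
By conjugation it suffices to treat the upper sign. We must solve $\eta_-\eta_+h=\eta_-f_k$. On mode $k-1$, the operator $\eta_-\eta_+$ has smooth coefficients and principal part $c^2\partial\dbar$. It is therefore Fredholm of index zero from $W^{1,q}_0$ to $W^{-1,q}$, and its kernel consists of smooth functions. If $h=\tilde h\lambda^{k-1}$ is in the kernel, integration by parts gives $\eta_+h=0$. By \eqref{eq:eta}, $c^{k-1}\tilde h$ is then antiholomorphic. It vanishes on $\partial M$, so $h=0$. Hence the operator is invertible. The last claim is elliptic regularity.
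\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
For $m=0$ take $g=f$. For $m\ge1$, decompose $f_{\pm m}$ by Lemma \ref{lem:dec}. If $m\ge2$, then
\[
f-(X+a)(h^++h^-)-\sigma_m-\sigma_{-m}
\]
lies in $L^q_{(m-1)}(SM)$ and has norm at most $C(1+\|a\|_{L^p})\|f\|_{L^q}$, so we may proceed by induction. If $m=1$, put
\[
h=\tfrac12(h^++h^-),\qquad g_s=\tfrac i2(h^+-h^-),\qquad g_0=f_0-ah.
\]
Then $\eta_+h^++\eta_-h^-=Xh+X_\perp g_s$, which gives the decomposition and the estimate. At each stage, comparison of the top modes shows that these choices are forced, whence uniqueness.

An element $h\in P^q_{(m-1)}$ is a $W^{1,q}$-limit of smooth functions supported in the interior. By \eqref{eq:santalo}, along almost every geodesic $h$ is absolutely continuous and vanishes at both ends, and $a$ is integrable. The integrand of $I_a[(X+a)h]$ is the derivative of $h\exp(\int_0^ta)$, so $I_a[(X+a)h]=0$.
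\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}, assuming Theorem \ref{thm:rec}]
Write $f=(X+a)h+g$. If $I_af=0$, then $I_ag=0$, and \eqref{eq:res}--\eqref{eq:bulk} give $g=0$. The converse was just proved.
\end{proof}

\section{Reconstruction. Proof of Theorem \ref{thm:rec}}\label{sec:rec}

In this section $a\in L^2(M,\Cm)$, $1<q<\infty$ and $q'=q/(q-1)$.

\subsection{The holomorphic exponent}\label{sec:w}

For $a\in C_c^\infty(M^{\rm int})$, define on $SM$
\begin{align}\label{eq:w}
w_a=\Gamma a+iR_0\big((Ka)|_M\big).
\end{align}

\begin{lemma}\label{lem:w}
The map $a\mapsto w_a$ extends to a bounded map $L^2(M)\to L^2(SM)$, with $w_a=\OO_{\ge1}$ and $Xw_a=-a$. For a suitable constant $C_0$, the function
\[
\kappa=\big|(Id+iH)(Ia)_{\rm odd}\big|+I|a|+C_0\|a\|_{L^2}
\]
belongs to $H^{1/2}(\partial SM_1)$ and satisfies $|w_a|\le\kappa_\psi$ almost everywhere.
\end{lemma}

\begin{proof}
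The Hilbert transform and the odd part are bounded Fourier multipliers on the torus $\partial SM_1$. Taking absolute values does not increase the Gagliardo norm of $H^{1/2}$. So (F3) gives $\|\kappa\|_{H^{1/2}}\le C\|a\|_{L^2}$.

Suppose first that $a\in C_c^\infty(M^{\rm int})$. By (F1) and (F2), $w_a=\OO_{\ge1}$ and $Xw_a=-a$. Moreover, $Ka$ and $R_0((Ka)|_M)$ are pointwise bounded by $C\|a\|_{L^2}$. The restriction of $\Gamma a$ to $\partial SM_1$ is $(Id+iH)(Ia)_{\rm odd}$. Integrating $X\Gamma a=-a-iKa$ from the entry point yields $|w_a|\le\kappa_\psi$.

By \eqref{eq:psi}, the linear map $a\mapsto w_a$ is thus bounded in $L^2$. The map $a\mapsto\kappa_\psi$ is continuous from $L^2(M)$ to $L^2(SM)$, so all assertions extend by density.
\end{proof}

For $G=\sum_j\hat G_je^{ij\theta}$ put $\|G\|_{1/2}^2=\sum_j(1+|j|)|\hat G_j|^2$. If $G$ is real, the first Lebedev--Milin inequality \cite[\S5.1]{D} gives
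\begin{align}\label{eq:LM}
\frac1{2\pi}\int_{\Sm^1}e^G\,d\theta\le\exp\Big(\hat G_0+\sum_{j\ge1}j|\hat G_j|^2\Big)\le\exp\big(1+\|G\|_{1/2}^2\big).
\end{align}
We apply it first to the fibers over $M$, and later to those over $\partial M_1$.

\begin{lemma}\label{lem:fiber}
For almost every $x\in M$, the functions $e^{\kappa_\psi(x,\cdot)}$ and $e^{\pm w_a(x,\cdot)}$ lie in $L^s(\Sm^1)$ for all $s<\infty$, and $e^{\pm w_a(x,\cdot)}=1+\OO_{\ge1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:psi} and the chain rule, $h\mapsto h_\psi$ is bounded from $H^j(\partial SM_1)$ to $L^2(M;H^j(\Sm^1))$ for $j=0,1$. By interpolation this holds for $j=1/2$. Hence $\kappa_\psi(x,\cdot)\in H^{1/2}(\Sm^1)$ for almost every $x$, and \eqref{eq:LM} applies to $s\kappa_\psi(x,\cdot)$. The partial sums of $\sum_j(\pm w_a)^j/j!$ are of the form $1+\OO_{\ge1}$. They are dominated by $e^{\kappa_\psi}$, so they converge in $L^s(\Sm^1)$.
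\end{proof}

\subsection{Invariant outer functions}

We regard functions on $\partial M_1$ as functions on $\partial SM_1$ which do not depend on the angle.

\begin{proposition}\label{prop:chi}
Let $0\le\ell\in L^1(\partial M_1)$ and $h=\ell_\psi$. The modes of $h$ are smooth on $SM$, and
\[
\chi_\ell:=\exp\big(h_0-(Id+iH)h+2R_0\,\eta_-(h_1+h_2)\big)
\]
satisfies, with $C_1$ independent of $\ell$,
\begin{align}\label{eq:chi}
X\chi_\ell=0,\qquad\chi_\ell=1+\OO_{\ge1},\qquad0<|\chi_\ell|\le\exp\big(C_1\|\ell\|_{L^1}-\ell_\psi\big)\quad\text{a.e.}
\end{align}
\end{proposition}

\begin{proof}
Changing variables from $\theta$ to $y$, we have
\[
h_k(x,\theta)=\frac{e^{ik\theta}}{2\pi}\int_{\partial M_1}\ell(y)\,e^{-ik\theta(x,y)}\,|\partial_y\theta(x,y)|\,dy.
\]
Thus $\ell\mapsto h_k$ is continuous from $L^1(\partial M_1)$ to $C^\infty(SM)$. By (F1), so is $\ell\mapsto h_0+2R_0\eta_-(h_1+h_2)$. Since $Hh$ is real and finite almost everywhere, the bounds on $|\chi_\ell|$ follow.

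If $\ell$ is smooth, then $h$ is smooth and $Xh=0$. Therefore
\[
(Id+iH)h-h_0=2\sum_{k\ge1}h_k,\qquad X\sum_{k\ge1}h_k=\eta_-(h_1+h_2).
\]
The exponent defining $\chi_\ell$ is then smooth, $\OO_{\ge1}$ and annihilated by $X$. This proves \eqref{eq:chi} for smooth $\ell$.

In general, take smooth $\ell^j\ge0$ converging to $\ell$ in $L^1$. Then $\ell^j_\psi\to h$ in $L^1(\Sm^1)$, uniformly in $x$. By Kolmogorov's weak type inequality, $H\ell^j_\psi\to Hh$ in measure on $SM$. So $\chi_{\ell^j}\to\chi_\ell$ in measure. The sequence is uniformly bounded, hence it converges in $L^2(SM)$, and the first two properties in \eqref{eq:chi} pass to the limit.
\end{proof}

\subsection{Damped integrating factors}\label{sec:F}

Let $N(y)=\|\kappa(y,\cdot)\|_{1/2}^2$. By Lemma \ref{lem:w}, $N\in L^1(\partial M_1)$. For integers $n\ge0$ define
\begin{align}\label{eq:F}
\ell^{(n)}=\max(q'N-n,0),\qquad\chi^{(n)}=\chi_{\ell^{(n)}},\qquad F_a^{(n)}=\chi^{(n)}e^{-w_a}.
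\end{align}

\begin{proposition}\label{prop:F}
Each $F=F_a^{(n)}$ lies in $L^{q'}(SM)$, has the form $1+\OO_{\ge1}$, and satisfies
\begin{align}\label{eq:Fflow}
F(\varphi_t(x,v))=F(x,v)\exp\Big(\int_0^ta(\gamma_{x,v}(s))\,ds\Big)
\end{align}
along almost every geodesic. The functions $\chi^{(n)}$ are uniformly bounded and converge to $1$ in $L^2(\Sm^1)$ on almost every fiber.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:w} and \eqref{eq:chi}, $|F|\le C\exp((\kappa-\ell^{(n)})_\psi)$. By \eqref{eq:LM}, for almost every $y$,
\[
\frac1{2\pi}\int_{\Sm^1}e^{q'(\kappa(y,\alpha)-\ell^{(n)}(y))}\,d\alpha\le\exp\big(1+q'^2N(y)-q'\ell^{(n)}(y)\big)\le e^{1+q'n}.
\]
Integrating in $y$ and using \eqref{eq:psi}, we get $F\in L^{q'}(SM)$. The form of $F$ follows from Lemma \ref{lem:fiber} and \eqref{eq:chi}. Identity \eqref{eq:Fflow} follows from $X\chi^{(n)}=0$ and $Xw_a=-a$.

By dominated convergence, $\|\ell^{(n)}\|_{L^1}$ decreases to $0$. Since $\chi^{(n)}$ has fiberwise average $1$,
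\[
\frac1{2\pi}\int_{\Sm^1}|\chi^{(n)}-1|^2\,d\theta=\frac1{2\pi}\int_{\Sm^1}|\chi^{(n)}|^2\,d\theta-1\le e^{2C_1\|\ell^{(n)}\|_{L^1}}-1\longrightarrow0.\qedhere
\]
\end{proof}

For $f\in L^q(SM)$, let $u$ be the function on $SM$ defined by the right-hand side of \eqref{eq:Ia}. Along almost every geodesic it solves $Xu+au=-f$, equals $I_af$ at the entry point and vanishes at the exit point. We do not claim that $u\in L^1(SM)$. However, for $F=F_a^{(n)}$ we have $Ff\in L^1(SM)$, and \eqref{eq:Fflow} gives $Fu=\int_0^\tau(Ff)\circ\varphi_t\,dt$. Hence $Fu\in L^1(SM)$ and $F\,I_af\in L^1(d\mu)$. Integrating $X(Fu\Psi)$ with \eqref{eq:santalo}, we obtain
\begin{align}\label{eq:IBP}
\int_{SM}Ff\,\Psi-\int_{SM}Fu\,X\Psi=\int_{\partial_+SM}(I_af)\,F\,\Psi\,d\mu,\qquad\Psi\in C^\infty(SM).
\end{align}

\subsection{Reconstruction of the residual terms}\label{sec:res}

With \eqref{eq:IBP} in hand, this step follows \cite{M,KMM}. For $k\ge1$ and $\xi\in\Omega_k$, write $\xi=\eta_+h+\xi^{\rm sol}$ as in Lemma \ref{lem:dec}, and set
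\begin{align}\label{eq:T}
T_k\xi=\xi^{\rm sol}-R_{k+1}\eta_+\xi^{\rm sol}.
\end{align}
Since $\eta_-\xi^{\rm sol}=0$, we have $XT_k\xi=0$. Also $F_a^{(0)}T_k\xi=\xi^{\rm sol}+\OO_{\ge k+1}$. Apply \eqref{eq:IBP} with $\Psi=T_k\xi$ and $f=g-\sum_{|j|>k}\sigma_j$. As $f=\OO_{\ge-k}$, we get
\[
\int_{\partial_+SM}\I_k\,F_a^{(0)}\,T_k\xi\,d\mu=\int_{SM}f_{-k}\,\xi^{\rm sol}.
\]
Here $f_{-k}=\sigma_{-k}$ if $k\ge2$, and $f_{-1}=\sigma_{-1}+i\eta_-g_s$. Since $g_s$ and $h$ have zero boundary values,
\[
\int_{SM}(\eta_-g_s)\,\xi^{\rm sol}=0,\qquad\int_{SM}\sigma_{-k}\,\eta_+h=0.
\]
This proves the first formula in \eqref{eq:res}. For the second, note that $\overline{I_ag}=I_{\bar a}\bar g$, and that $\bar g$ has the form \eqref{eq:g} with $\overline{\sigma_k}$ as its residual term of mode $-k$. Once $\sigma_{\pm k}$ are known, so is $\I_{k-1}=\I_k-I_a(\sigma_k+\sigma_{-k})$.

\subsection{Reconstruction of $g_0$ and $g_s$}\label{sec:bulk}

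Now let $f=g_0+X_\perp g_s$, let $u$ be the corresponding solution, and put $U=u+ig_s$. Take $F=F_a^{(n)}$, $k\ge0$, $\xi\in\Omega_k$ and $\Psi=R_k\xi=\OO_{\ge k+1}$. We claim that
\begin{align}\label{eq:claim}
\int_{SM}Ff\,\Psi=-i\int_{SM}Fg_s\,\xi.
\end{align}
For $k\ge1$, both integrands are $\OO_{\ge1}$ and both sides vanish. For $k=0$ we have $\eta_-\Psi_1=\xi$, so the left side equals $\int i(\eta_-g_s)\Psi_1=-i\int g_s\xi$. This equals the right side because $F=1+\OO_{\ge1}$.

By \eqref{eq:IBP} and \eqref{eq:claim},
\[
\int_{SM}FU\,\xi=-\int_{\partial_+SM}\I_0\,F\,R_k\xi\,d\mu.
\]
So \eqref{eq:D} holds with $D^{(n)}_{-k}=(F_a^{(n)}U)_{-k}\in L^1(SM)$, and it determines these functions.

The rest of the argument takes place on a single fiber. Since $I|a|\le\kappa$, we have
\[
|U|\le e^{\kappa_\psi}(I|f|)_\psi+|g_s|,
\]
and $(I|f|)_\psi\in L^q(SM)$ by Santal\'o's formula. By Lemma \ref{lem:fiber} and H\"older's inequality, for almost every $x$ the functions $U(x,\cdot)$ and $(F_a^{(n)}U)(x,\cdot)$, $n\ge0$, lie in $L^s(\Sm^1)$ for all $1<s<q$. Fix such an $x$. By M.~Riesz's theorem, the series in \eqref{eq:U} converges in $L^s(\Sm^1)$ to $D^{(n)}=\Pi(F_a^{(n)}U)$. We can then write
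\[
\chi^{(n)}U=e^{w_a}D^{(n)}+e^{w_a}(Id-\Pi)\big(F_a^{(n)}U\big).
\]
The last term is the product of a function $\OO_{\ge0}$ lying in every $L^r$, $r<\infty$, and a function $\OO_{\ge1}$ lying in $L^s$. It is therefore $\OO_{\ge1}$, and
\[
\Pi\big(e^{w_a}D^{(n)}\big)=\Pi\big(\chi^{(n)}U\big).
\]
By Proposition \ref{prop:F} and dominated convergence, $\chi^{(n)}U\to U$ in $L^s(\Sm^1)$. Hence the limit in \eqref{eq:U} exists and equals $\Pi U$. The same argument applies to $(\bar a,\bar f)$, whose solution is $\bar u$. We obtain
\[
U^-=\sum_{k\le0}u_k+ig_s,\qquad U^+=\sum_{k\ge0}u_k-ig_s.
\]
These identities give the formula for $g_s$, and $u=U^-+U^+-\frac12(U_0^-+U_0^+)$ almost everywhere. By Fubini's theorem and continuity along geodesics, this determines $u$ on almost every geodesic. The equation $Xu+au=-g_0-X_\perp g_s$ then gives $g_0$. Theorem \ref{thm:rec} is proved. \qed

\section{Optimality. Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

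All three examples rest on one observation. Let $a\in L^1(M)$. Suppose that $f=(X+a)u$, where along almost every geodesic $u$ is absolutely continuous and vanishes at both ends. Then $I_af=0$. If also $f=(X+a)h$ with $h\in P^q_{(k)}$, uniqueness for the ordinary differential equation gives $h=u$ almost everywhere. So $f$ is non-potential as soon as $u$ is not of finite degree.

\begin{proof}[Proof of (i)]
The set $\{|a|>t\}$ has area at most $9\pi/t^2$, so $a$ is in weak $L^2$. We use the substitution behind the classical fact that $(1-|x|^2)^{-1/2}$ has integral $\pi$ over every chord. On a chord of length $2L$, put $t=L(1-\cos\vartheta)$ with $0\le\vartheta\le\pi$. Then $\sqrt{1-|x|^2}=L\sin\vartheta$ and $\int_0^ta=3i\vartheta$, so
\[
I_a1=L\int_0^\pi e^{3i\vartheta}\sin\vartheta\,d\vartheta=\frac L{2i}\int_0^\pi\big(e^{4i\vartheta}-e^{2i\vartheta}\big)\,d\vartheta=0.
\]
The solution of $(X+a)u=1$ vanishing at both ends is
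\[
u=\frac L2e^{-i\vartheta}\sin^2\vartheta=\frac{1-|x|^2}{2\big(i\sqrt{1-|x|^2}-x\cdot v\big)}.
\]
For $0<|x|<1$ this is not a trigonometric polynomial in $v$.
\end{proof}

The other two parts use the failure of unique continuation for $\dbar$ below $L^2$. Without the sign condition on $b$, the next statement is due to Mandache \cite{Ma}. We prove it in the Appendix.

\begin{proposition}\label{prop:V}
There exist $0\not\equiv V\in C_c^\infty(\Cm)$ and a compactly supported $b\ge0$, in $L^p$ for all $p<2$, such that $\dbar V=bV$.
\end{proposition}

By translation and dilation, the supports may be placed in any given disc.

\begin{proof}[Proof of (ii)]
Here $X=\lambda\partial+\lambda^{-1}\dbar$. Let $\nu=\frac12$ and
\[
L=\nu\partial+\nu^{-1}\dbar=\tfrac12\big(\tfrac52\partial_{x_1}+\tfrac32i\,\partial_{x_2}\big).
\]
This operator is $\dbar$ in the coordinates $(\frac25x_1,\frac23x_2)$. Proposition \ref{prop:V} thus gives $0\not\equiv V\in C_c^\infty(M^{\rm int})$ and $a\le0$, in $L^p$ for all $p<2$, with $LV=-aV$. Set $u=\frac{\lambda+\nu}{\lambda-\nu}V$. This function is smooth and is not of finite degree. Since $X-L=(\lambda-\nu)(\partial-(\lambda\nu)^{-1}\dbar)$,
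\[
(X+a)u=\frac{\lambda+\nu}{\lambda-\nu}(X-L)V=(\nu\partial-\nu^{-1}\dbar)V+X_\perp(iV).
\]
Take $g_0=(\nu\partial-\nu^{-1}\dbar)V$ and $g_s=iV$.
\end{proof}

\begin{proof}[Proof of (iii)]
We let the pole $\nu$ depend on $x$. By \eqref{eq:eta}, $\eta_-(c\lambda)=0$. So
\[
\omega=c\lambda-R_2\eta_+(c\lambda)=c\lambda+\OO_{\ge3}
\]
is a smooth first integral. It extends holomorphically in $\lambda$ to $|\lambda|<1$, and $X\omega=0$ persists for $0<|\lambda|<1$, with $X$ given by \eqref{eq:eta}. For small $\varepsilon>0$, the implicit function theorem gives a smooth function $\nu$ near an interior point of $M$, with
\[
\omega(x,\nu(x))=\varepsilon,\qquad\partial_\lambda\omega(x,\nu(x))\ne0,\qquad0<|\nu|<1.
\]
Consequently $X(\lambda-\nu)$ vanishes at $\lambda=\nu$. It is a combination of $\lambda^{-1},1,\lambda,\lambda^2$. Hence $X(\lambda-\nu)=(\lambda-\nu)B$, where $B$ is a combination of $\lambda^{-1},1,\lambda$ with smooth coefficients.

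The vector field $L=c(\nu\partial+\nu^{-1}\dbar)$ is elliptic. In a suitable local coordinate it is therefore a smooth nonvanishing multiple of $\dbar$. Proposition \ref{prop:V} gives a smooth $V\not\equiv0$ of small support and $\tilde b$, in $L^p$ for all $p<2$, with $LV=\tilde bV$. Put $a=B|_{\lambda=\nu}-\tilde b$ on $\operatorname{supp}V$ and $a=0$ elsewhere. Then $u=V/(\lambda-\nu)$ is smooth and is not of finite degree, and
\[
f:=(X+a)u=\frac{(X-L)V-(B-B|_{\lambda=\nu})V}{\lambda-\nu}.
\]
The numerator is a combination of $\lambda^{-1},1,\lambda$ with smooth coefficients, and it vanishes at $\lambda=\nu$. So $f$ is smooth and has only the modes $-1$ and $0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:V}}

We take a meromorphic function which decays rapidly towards the unit circle away from its poles. We then cancel each pole with a potential of small $L^p$ norm. Below, $\delta$ denotes positive constants which may change from line to line.

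\paragraph{One singular point.} Let $P(z)=-\rho(z)(\operatorname{Re}z)\log^2|z|$, where $\rho$ is smooth, real, compactly supported in $|z|<1$ and equal to $1$ near $0$. Near the origin, $|\Delta P|\le C|z|^{-1}\log(1/|z|)$. Choose $\beta\in C^\infty(0,\infty)$ with $\beta(|z|)\ge|\Delta P(z)|$, equal to $Cr^{-1}\log(1/r)$ for small $r$ and to $0$ for $r\ge1$. On $\Cm\setminus\{0\}$ put
\[
w_*=\partial P+\frac1{2z}\int_0^{|z|}r\beta(r)\,dr,\qquad b_*=\dbar w_*=\tfrac14\big(\Delta P+\beta(|z|)\big)\ge0.
\]
Then $b_*$ is supported in $|z|\le1$ and lies in $L^p$ for all $p<2$. For $|z|\ge1$, $w_*$ is a constant multiple of $1/z$. Near $0$,
\[
\operatorname{Re}w_*=-\tfrac12\log^2|z|+O(\log(1/|z|)),
\]
and each derivative of $w_*$ is bounded by a power of $1/|z|$. Hence $e^{w_*}$ extends smoothly by $0$ at the origin, and
\begin{align}\label{eq:flat}
|\nabla^ke^{w_*}(z)|\le C_{k,j}\min(1,|z|^j)\qquad\text{for all }k,j\ge0.
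\end{align}

\paragraph{The meromorphic function.} For $|z|<1$ let
\[
Q(z)=\prod_{n\ge1}\big(1-e^{n^3}z^{n^4}\big).
\]
Its zero set $Z$ consists of $n^4$ equally spaced simple zeros on each circle $|z|=e^{-1/n}$. Write $|z|=e^{-1/t}$ with $t$ large, and let $d=\operatorname{dist}(z,Z)$. Then $d\le Ct^{-2}$ and $|e^{n^3}z^{n^4}|=e^{n^3(t-n)/t}$.

If $|n-t|\ge\frac12$, this exponent has absolute value at least $n^2/3$. The $n$-th factor of $Q$ then has modulus at least
\[
(1-e^{-n^2/3})\max\big(1,e^{n^3(t-n)/t}\big).
\]
At most one factor remains. It has modulus at least $\delta d$, since $|1-\zeta^j|\le\frac12$ forces $\zeta$ to be within $C|1-\zeta^j|$ of a $j$-th root of unity, uniformly in $j$. Keeping the growth of the factors with $t/4\le n\le t/2$, we obtain $|Q(z)|\ge\delta d\,e^{\delta t^4}$. On the disc of radius $d/2$ about $z$, the parameter $t$ varies by $O(1)$. Cauchy's estimates therefore give
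\begin{align}\label{eq:Q}
|\nabla^k(1/Q)(z)|\le C_k\,d^{-k-1}e^{-\delta t^4}.
\end{align}

\paragraph{Cancelling the poles.} For $\zeta\in Z$ on the $n$-th circle, let $D_\zeta$ be the disc of center $\zeta$ and radius $\delta_0n^{-4}$. We fix $\delta_0$ so small that these discs are disjoint, lie in the unit disc, and satisfy $d=|z-\zeta|$ on $D_\zeta$. Put $r_\zeta=\delta_0n^{-4}e^{-n}$. For $|z|<1$, $z\notin Z$, define
\[
w=\sum_{\zeta\in Z}w_*\Big(\frac{z-\zeta}{r_\zeta}\Big),\qquad
b=\sum_{\zeta\in Z}\frac1{r_\zeta}\,b_*\Big(\frac{z-\zeta}{r_\zeta}\Big),\qquad V=\frac{e^w}Q,
\]
and set $b=V=0$ elsewhere. Then $b\ge0$, and for $p<2$
\[
\|b\|_{L^p}^p=\|b_*\|_{L^p}^p\sum_{\zeta\in Z}r_\zeta^{2-p}<\infty.
\]

Outside $D_\zeta$, the term of $w$ indexed by $\zeta$ is a constant times $r_\zeta/(z-\zeta)$. Its derivatives of order $k$ are $O(n^{4k}e^{-n})$, which is summable over $Z$. So $w$ is smooth on $\{|z|<1\}\setminus Z$, with $\dbar w=b$ there. By \eqref{eq:flat}, $V$ is smooth near each point of $Z$ and vanishes there to infinite order.

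It remains to let $|z|\to1$. On $D_\zeta$ we have $t=n+O(1)$, and \eqref{eq:flat}, \eqref{eq:Q} give
\[
|\nabla^kV|\le C_k\,r_\zeta^{-k-1}e^{-\delta t^4}.
\]
Outside all the discs we have $d\ge\delta t^{-4}$, so $|\nabla^kV|\le C_k\,t^{4k+4}e^{-\delta t^4}$. Both bounds tend to $0$ as $t\to\infty$. Thus $V$ is smooth on $\Cm$, supported in $|z|\le1$, not identically zero, and $\dbar V=bV$ everywhere. \qed

\end{document}
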